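# A short proof of the BCS critical temperature shift in a weak homogeneous magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Hainzl and Langmann showed that, in linearized BCS theory, a weak homogeneous magnetic field $B$ lowers the critical temperature by an explicit constant times $B$. We give a short, self-contained proof. It replaces their analysis of almost minimizers by one pointwise inequality between symbols, which we quantize with coherent states. The proof also improves their remainder from $B^{5/4}$ to $B^2$ and removes their lower bound on the temperature. An independent appendix shows that a condition on odd pair states, which the original proof uses tacitly, cannot be omitted.

## 1. The result

### Setting

Fix $\mu\in\mathbb R$. For $B>0$ let
$$A(x)=\tfrac B2\,e_3\wedge x,\qquad D=-i\nabla+A,\qquad h=D^2-\mu .$$
For $T>0$ define the positive continuous functions
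$$\Xi_T(E,E')=\frac{\tanh(E/2T)+\tanh(E'/2T)}{E+E'},\qquad \chi_T(E)=\Xi_T(E,E).$$
We study the non-negative operator
$$K_{T,B}=V(x-y)^{1/2}\,\Xi_T(h_x,h_y)\,V(x-y)^{1/2}$$
on the symmetric functions in $L^2(\mathbb R^3\times\mathbb R^3)$. In [FHL] it is written $V^{1/2}L_{T,B}V^{1/2}$. Its one-body counterpart is the compact operator
$$S_T=V^{1/2}\chi_T(p^2-\mu)V^{1/2}\quad\text{on }L^2(\mathbb R^3_r),\qquad p=-i\nabla_r .$$

The hypotheses are as follows.

* **(H1)** $V\ge0$ is radial and $(1+|r|)V\in L^\infty$.
* **(H2)** For some $T_c>0$, the largest eigenvalue of $S_{T_c}$ on even functions equals $1$ and is simple.
* **(H3)** If $\mu>0$, then $S_{T_c}\le1$ on odd functions as well.

(H1) and (H2) are the assumptions of [FHL]. The proof in [FHL] also uses (H3), as explained below.

Let $\varphi$ be the normalized eigenfunction in (H2). By simplicity it is radial and can be taken real. Put $\tau=V^{1/2}\varphi$, $\beta_c=1/T_c$ and $E_p=p^2-\mu$, and define
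$$g_1(z)=\frac{\sinh z-z}{2z^2\cosh^2(z/2)},\qquad g_2(z)=\frac{\tanh(z/2)}{2z\cosh^2(z/2)},$$
$$c_0=\frac{\int|\hat\tau(p)|^2\big(g_1(\beta_cE_p)+\frac23\beta_cp^2g_2(\beta_cE_p)\big)\,dp}{\int|\hat\tau(p)|^2\cosh^{-2}(\beta_cE_p/2)\,dp}.$$
This is the constant $2T_c\Lambda_0/\Lambda_2$ of [FHL].

**Theorem.** *Assume (H1) and (H2). There are $B_0,C>0$ such that the following holds for $0<B\le B_0$.*

1. *If $0<T\le T_c-c_0B-CB^2$, then $\|K_{T,B}\|>1$.*
2. *Assume also (H3). Then $c_0>0$, and $\|K_{T,B}\|<1$ for all $T\ge T_c-c_0B+CB^2$.*

Thus $\langle\Phi,(1-K_{T,B})\Phi\rangle$ takes negative values in case 1, and is positive for all $\Phi\neq0$ in case 2.

### Previous results

The linear shift goes back to the physics literature [HW]. The best rigorous result I know for this operator is the main theorem of Frank, Hainzl and Langmann [FHL, Theorem 4]. It gives part 1 for $T\ge T_1$, with any fixed $T_1>0$, and part 2 with $CB^{5/4}$ in place of $CB^2$.

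For the nonlinear BCS functional on periodic samples, the shift was derived in [FHSS1, FHSS2] for fields of zero flux, and by Deuchert, Hainzl and Maier [DHM1, DHM2] for non-zero flux. For a homogeneous field, [DHM1] has remainders $B^{3/2}$ and $B^{13/12}$ and also requires $T\ge T_1$. The method of [FHL] is presented in the simpler case of an electric field in [FH]. The recent paper [FHO] treats critical points without external fields. I know of no earlier shorter proof in the magnetic case.

### What is new

The main contribution is the proof, in Sections 2–5. It needs none of the following ingredients of [FHL]:

* bounds on the magnetic resolvent kernel;
* asymptotics of Laguerre polynomials;
* the decomposition theorem for almost minimizers;
* the momentum cut-off and its commutator estimates;
* decay estimates for $\varphi$.

Instead, we write $K_{T,B}$, up to $O(B^2)$ in norm, as the coherent-state quantization of an operator-valued function of the total momentum. This quantization preserves inequalities. It therefore suffices to bound that function pointwise, which is ordinary perturbation theory for a simple eigenvalue. The remainder $B^2$ in part 2 and the range down to $T=0$ in part 1 are also new.

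Several ideas are borrowed. Section 2 is a streamlined form of the phase approximation [HW, CN, Ne, FHL]. The phase estimates in Lemma 2, the comparison of $\Xi_T$ with $\chi_T$, and the trial state follow [FHL]. Positivity of coherent-state quantization is the classical route to the sharp Gårding inequality [Be, Fo]. No lemma from the BCS literature is used.

### The role of (H3)

In [FHL, §7.3] the spectral gap inequality for $S_{T_c}$ is conjugated by the unitary $e^{-i\Pi\cdot r/2}$, where $\Pi$ is the total magnetic momentum. This unitary does not preserve evenness in $r$. That proof therefore uses $S_{T_c}<1$ on odd functions, which is stronger than (H3). Roos [Ro, §1.2] pointed out the same tacit assumption in related zero-field arguments.

The appendix shows that this is not an artefact of either proof. Without (H3), part 2 is false, even with remainder $o(1)$. The appendix is not used in the proof of the theorem.

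**Conventions.** Constants depend only on $V$ and $\mu$, and $B\le1$. For operators, $O(\cdot)$ refers to the norm. In Sections 2–4 we assume $T\ge T_c/2$.

## 2. An integral formula

Use the coordinates $X=(x+y)/2$ and $r=x-y$. The Hilbert space becomes $L^2(\mathbb R^3_X)\otimes L^2_{\rm even}(\mathbb R^3_r)$, and
$$D_x=\tfrac12\Pi+\tilde p,\qquad D_y=\tfrac12\Pi-\tilde p,\qquad\text{where}\quad \Pi=-i\nabla_X+2A(X),\quad \tilde p=p+\tfrac12A(r).$$

With $\omega_n=(2n+1)\pi T$, the partial fraction expansion of $\tanh$ gives
$$\Xi_T(E,E')=2T\sum_{n\in\mathbb Z}(E-i\omega_n)^{-1}(E'+i\omega_n)^{-1}.\tag{1}$$
The Green function of $-\Delta-\mu-i\omega$ is
$$G_\omega(u)=\frac{e^{-\kappa|u|}}{4\pi|u|},\qquad \kappa^2=-\mu-i\omega,\quad \operatorname{Re}\kappa>0.$$
For $|\omega|\ge\pi T_c/2$ we have $\operatorname{Re}\kappa\ge c|\omega|^{1/2}$ and $|\omega\,\partial_\omega\kappa|\le|\omega|^{1/2}$. Hence
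$$\int|u|^j\big(|G_\omega|+|\omega\,\partial_\omega G_\omega|\big)\,du\le C_j|\omega|^{-1-j/2},\qquad j\ge0.\tag{2}$$

Define
$$k_T(Z,\rho)=2T\sum_nG_{\omega_n}(Z+\rho/2)\,G_{-\omega_n}(Z-\rho/2).$$
The set of frequencies is symmetric and each $G_\omega$ is radial. So $k_T$ is real, even in $Z$ and in $\rho$ separately, and invariant under simultaneous rotations. By (2), uniformly in $T\geq T_c/2$,
$$\iint(1+|Z|+|\rho|)^4\big(|k_T|+|\partial_Tk_T|\big)\,dZ\,d\rho\le C.\tag{3}$$
Finally, let $M_B(\rho)=V^{1/2}\cos(\rho\cdot\tilde p)V^{1/2}$, a self-adjoint operator on $L^2_{\rm even}$.

**Lemma 1.** *Uniformly in $T\ge T_c/2$,*
$$K_{T,B}=\iint k_T(Z,\rho)\,\cos(Z\cdot\Pi)\otimes M_B(\rho)\,dZ\,d\rho+O(B^2).$$

*Proof.* We have $(e^{iu\cdot D}f)(x)=e^{iu\cdot A(x)}f(x+u)$. So the operator $J_\omega=\int G_\omega(u)e^{iu\cdot D}\,du$ has kernel $e^{-ix\cdot A(y)}G_\omega(x-y)$.

Moving $D_x$ through the phase turns it into $-i\nabla_x+A(x-y)$. Also $A\cdot\nabla G_\omega=0$, since $G_\omega$ is radial. Therefore
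$$(h-i\omega)J_\omega=1+\int|A(u)|^2G_\omega(u)e^{iu\cdot D}\,du .$$
This holds in the sense of distributions, and hence as an operator identity, because $h$ is essentially self-adjoint on $C_c^\infty$. By (2),
$$\|J_\omega\|\le C|\omega|^{-1},\qquad\|J_\omega-(h-i\omega)^{-1}\|\le CB^2|\omega|^{-3}.$$

Inserting this in (1) gives
$$\Xi_T(h_x,h_y)=2T\sum_n\iint G_{\omega_n}(u)G_{-\omega_n}(v)\,e^{iu\cdot D_x+iv\cdot D_y}\,du\,dv+O(B^2).$$
Substitute $u=Z+\rho/2$ and $v=Z-\rho/2$, so that $u\cdot D_x+v\cdot D_y=Z\cdot\Pi+\rho\cdot\tilde p$. The evenness of $k_T$ turns both exponentials into cosines. ∎

**Lemma 2.** *We have*
$$\|M_B(\rho)-M_0(\rho)\|\le CB|\rho|,\qquad|\langle\varphi,(M_B(\rho)-M_0(\rho))\varphi\rangle|\le CB^2|\rho|^2 .$$

*Proof.* We have $(e^{i\rho\cdot\tilde p}f)(r)=e^{i\theta}f(r+\rho)$ with $\theta=\frac12\rho\cdot A(r)=\frac12\rho\cdot A(r+\rho)$. Thus
$$|\theta|\le B|\rho|\,|r|^{1/2}|r+\rho|^{1/2},$$
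and the first bound follows from $|r|V\in L^\infty$.

Since $\tau$ is real, the second quantity equals
$$\Big|\int(\cos\theta-1)\,\tau(r)\tau(r+\rho)\,dr\Big|\le B^2|\rho|^2\,\big\||r|\tau\big\|^2 .$$
The last norm is finite because $\tau=V\chi_{T_c}(p^2-\mu)\tau$ and $|r|V\in L^\infty$. ∎

## 3. Zero field

For a total momentum $q\in\mathbb R^3$ put $E_\pm=(p\pm q/2)^2-\mu$. By (1), $\Xi_T(E_+,E_-)$ is the Fourier transform $\iint k_T\,e^{iZ\cdot q+i\rho\cdot p}\,dZ\,d\rho$. Define the compact non-negative operator
$$K_T(q)=V^{1/2}\,\Xi_T(E_+,E_-)\,V^{1/2}=\iint k_T(Z,\rho)\cos(Z\cdot q)\,M_0(\rho)\,dZ\,d\rho\tag{4}$$
on $L^2_{\rm even}$. In particular $K_T(0)=S_T$ there.

**The constants.** Differentiating $\chi_T$ in $T$ gives
$$\langle\varphi,S_T\varphi\rangle=1-\gamma(T-T_c)+O\big((T-T_c)^2\big),\qquad\gamma=\frac{\beta_c^2}2\int\frac{|\hat\tau|^2\,dp}{\cosh^{2}(\beta_cE_p/2)}>0.\tag{5}$$
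The function $w(Z)=\int k_{T_c}(Z,\rho)\langle\varphi,M_0(\rho)\varphi\rangle\,d\rho$ is radial and has integral $1$. Define $b$ by $\int Z_iZ_j\,w\,dZ=2b\,\delta_{ij}$. By (3),
$$\langle\varphi,K_{T_c}(q)\varphi\rangle=\int w(Z)\cos(Z\cdot q)\,dZ=1-bq^2+O(|q|^4).\tag{6}$$

To compute $b$, we use the addition formula for $\tanh$:
$$\Xi_T(E_+,E_-)=\chi_T(\bar E)\Big(1+\frac{\sinh^2(p\cdot q/2T)}{\cosh^2(\bar E/2T)}\Big)^{-1},\qquad\bar E=E_p+\frac{q^2}4 .\tag{7}$$
Since $\chi_{T_c}'(E)=-\beta_c^2g_1(\beta_cE)$, at $T=T_c$ this equals
$$\chi_{T_c}(E_p)-\frac{\beta_c^2}4\Big(q^2g_1(\beta_cE_p)+2\beta_c(p\cdot q)^2g_2(\beta_cE_p)\Big)+O(|q|^4).$$
The remainder is uniform in $p$ by (3). Integrating against the radial function $|\hat\tau|^2$ gives
$$b=\frac{\beta_c^2}4\int|\hat\tau|^2\Big(g_1(\beta_cE_p)+\frac23\beta_cp^2g_2(\beta_cE_p)\Big)dp,\qquad\text{so that}\qquad c_0=\frac{2b}\gamma .\tag{8}$$

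**Non-zero momentum is unfavourable.** Let $\sigma(T)$ be the norm of $S_T$, taken on all of $L^2$ if $\mu>0$ and on $L^2_{\rm even}$ if $\mu\le0$. It is strictly decreasing in $T$, because $\chi_T$ is and $S_T$ is compact. Under (H3) we have $\sigma(T_c)=1$. This is the only use of (H3).

**Lemma 3.** *We have $K_T(q)\le\sigma(T)$ for all $q$. Under (H3), $b>0$, and $\sup_{|q|\ge\delta}\|K_{T_c}(q)\|<1$ for every $\delta>0$.*

*Proof.* We claim that
$$K_T(q)\le\sigma(T)-V^{1/2}d_q(p)V^{1/2},\tag{9}$$
where
$$d_q(p)=\begin{cases}\dfrac{4T\,(p\cdot q)^2}{(E_+^2+\pi^2T^2)(E_-^2+\pi^2T^2)}&\text{if }\mu>0,\\[3mm] \chi_T(E_p)-\chi_T(E_p+q^2/4)&\text{if }\mu\le0.\end{cases}$$
For $\mu\le0$ this follows from (7). For $\mu>0$, formula (1) gives
$$\frac{\chi_T(E_+)+\chi_T(E_-)}2-\Xi_T(E_+,E_-)=T\sum_n\Big|\frac1{E_+-i\omega_n}-\frac1{E_--i\omega_n}\Big|^2\ge d_q(p),$$
by keeping only $n=0$. The operators $V^{1/2}\chi_T(E_\pm)V^{1/2}$ are unitarily equivalent to $S_T$ on $L^2$, via $e^{\pm iq\cdot r/2}$. This proves (9).

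In both cases $d_q>0$ almost everywhere for $q\ne0$, and $\lim_{s\to0}s^{-2}d_{se_3}>0$ almost everywhere. (For $\mu\le0$, use $\chi_T'<0$ on $(0,\infty)$.) This gives the first assertion. By (6) and Fatou's lemma it also gives $b>0$.

If $q\ne0$ and $K_{T_c}(q)f=f$, then (9) forces $V^{1/2}f=0$, so $f=0$. By compactness, $\|K_{T_c}(q)\|<1$. This norm is continuous in $q$ by (4). It tends to $0$ as $|q|\to\infty$, by the Riemann–Lebesgue lemma for $k_{T_c}\in L^1(\mathbb R^6)$. The last assertion follows. ∎

## 4. Coherent states and the main estimate

We use the standard Landau decomposition. The operator $a=(\Pi_1-i\Pi_2)/(2\sqrt B)$ satisfies $[a,a^*]=1$, and
$$L^2(\mathbb R^3_X)\cong L^2(\mathbb R,dq_3)\otimes\ell^2\otimes\ell^2 .$$
Here $\Pi_3$ is multiplication by $q_3$, and $a$ is the annihilation operator on the first $\ell^2$, with basis $|n\rangle$. The second $\ell^2$ is the Landau degeneracy and plays no role.

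The coherent states $|z\rangle=e^{-|z|^2/2}\sum_nz^n(n!)^{-1/2}|n\rangle$, $z\in\mathbb C$, satisfy $a|z\rangle=z|z\rangle$. Integration in polar coordinates gives
$$\int_{\mathbb C}e^{-\lambda|z|^2}\,|z\rangle\langle z|\,\frac{d^2z}\pi=\sum_{n\ge0}(1+\lambda)^{-n-1}|n\rangle\langle n|,\qquad\lambda\ge0.\tag{10}$$

Let $F$ be a bounded continuous function on $\mathbb R^3$ whose values are operators on $L^2_{\rm even}$. Define $\mathcal Q(F)$ to act, for each fixed $q_3$, as
$$\mathcal Q(F)=\int_{\mathbb C}|z\rangle\langle z|\otimes F(q_1,q_2,q_3)\,\frac{d^2z}\pi,\qquad q_1-iq_2=2\sqrt B\,z .$$
We write $Z_\perp=(Z_1,Z_2)$.

**Lemma 4.**

* (a) *$\mathcal Q(1)=1$, and $F_1\le F_2$ pointwise implies $\mathcal Q(F_1)\le\mathcal Q(F_2)$.*
* (b) *$\mathcal Q(e^{-sq^2})\le(1+4sB)^{-1}$ for $s>0$.*
* (c) *$\mathcal Q(e^{iZ\cdot q})=e^{-BZ_\perp^2/2}\,e^{iZ\cdot\Pi}$.*

*Proof.* Parts (a) and (b) follow from the definition, from (10), and from $q^2\ge4B|z|^2$.

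For (c), put $\zeta=\sqrt B(Z_1+iZ_2)$. Then $Z_\perp\cdot q_\perp=\zeta z+\bar\zeta\bar z$ and $Z_\perp\cdot\Pi_\perp=\zeta a+\bar\zeta a^*$. Between basis vectors, (10) with $\lambda=0$ and the Baker–Campbell–Hausdorff formula give
$$\int e^{i\zeta z}\,|z\rangle\langle z|\,e^{i\bar\zeta\bar z}\,\frac{d^2z}\pi=e^{i\zeta a}e^{i\bar\zeta a^*}=e^{-|\zeta|^2/2}\,e^{i(\zeta a+\bar\zeta a^*)}.\qquad∎$$

To compensate for the Gaussian factor in (c), we use the self-adjoint symbol
$$F(q)=\iint k_T(Z,\rho)\,\big(1+\tfrac12BZ_\perp^2\big)\cos(Z\cdot q)\,M_B(\rho)\,dZ\,d\rho .$$
Since $|(1+x)e^{-x}-1|\le x^2$ for $x\ge0$, Lemmas 1, 2 and 4(c) together with (3) give
$$K_{T,B}=\mathcal Q(F)+O(B^2),\qquad F(q)=K_T(q)+O(B),\tag{11}$$
uniformly in $q$ and in $T\ge T_c/2$.

**Proposition 5.** *Assume (H1)–(H3). Let $t=T-T_c$, and suppose that $\varepsilon=B+|t|$ is small. Then*
$$\|K_{T,B}\|=1-\gamma t-2bB+O(\varepsilon^2).$$
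*The lower bound does not need (H3).*

*Proof.* If a function $f$ satisfies $|f(Z)-1|\le\eta Z^2$, then
$$\iint k_T(Z,\rho)\,f(Z)\,\langle\varphi,M_B(\rho)\varphi\rangle\,dZ\,d\rho=\int wf\,dZ-\gamma t+O(\varepsilon^2+\varepsilon\eta).\tag{12}$$
For $f=1$ this follows from (5) and the second bound of Lemma 2. In the term containing $f-1$, we may replace $k_T$ by $k_{T_c}$ and $M_B$ by $M_0$ at a cost $O(\varepsilon\eta)$, by (3) and Lemma 2. This proves (12). Note also that $\frac12\int Z_\perp^2\,w\,dZ=2b$.

*Lower bound.* Test Lemma 1 with $\psi\otimes\varphi$, where $\psi$ is a unit vector in the lowest Landau level whose distribution in $q_3$ concentrates at $0$. In this limit $\langle\psi,\cos(Z\cdot\Pi)\psi\rangle\to e^{-BZ_\perp^2/2}$. By dominated convergence and (12),
$$\|K_{T,B}\|\ge\int w\,e^{-BZ_\perp^2/2}\,dZ-\gamma t-C\varepsilon^2\ge1-\gamma t-2bB-C'\varepsilon^2 .$$

*Upper bound.* By (H2), on $L^2_{\rm even}$ we have $S_{T_c}\le1-\kappa_0(1-|\varphi\rangle\langle\varphi|)$ for some $\kappa_0>0$. Let $Y$ be bounded and self-adjoint. Let $u$ be a unit vector whose component orthogonal to $\varphi$ has norm $x$. Then
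$$\langle u,(S_{T_c}+Y)u\rangle\le1-\kappa_0x^2+\langle\varphi,Y\varphi\rangle+4x\|Y\|\le\langle\varphi,(S_{T_c}+Y)\varphi\rangle+\frac4{\kappa_0}\|Y\|^2 .$$

Take $Y=F(q)-S_{T_c}$. By (3), (4) and (11), $\|Y\|\le C(\varepsilon+q^2)$. We evaluate $\langle\varphi,F(q)\varphi\rangle$ by (12), with $f=(1+\frac12BZ_\perp^2)\cos(Z\cdot q)$ and $\eta=B+q^2$. The result is
$$F(q)\le1-\gamma t+2bB-bq^2+C_1\big(|q|^4+\varepsilon^2\big)\qquad\text{for all }q.\tag{13}$$

Next we replace $q^2$ by the bounded function
$$\phi_s(q)=\frac{1-e^{-sq^2}}s=q^2-\frac s2|q|^4+O(|q|^6),$$
which is decreasing in $s$ and at most $1/s$. Recall that $b>0$. We make three choices, independent of $T$ and $B$.

* Fix $s_0>2C_1/b$, and then $\delta>0$ such that $b\phi_{s_0}(q)\le bq^2-C_1|q|^4$ for $|q|\le\delta$.
* By Lemma 3, fix $\eta_0>0$ such that $K_{T_c}(q)\le1-2\eta_0$ for $|q|\ge\delta$.
* Put $s=\max\{s_0,b/\eta_0\}$, so that $b\phi_s\le\eta_0$.

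For small $\varepsilon$ we then have
$$F(q)\le1-\gamma t+2bB+C_1\varepsilon^2-b\,\phi_s(q)\qquad\text{for all }q.\tag{14}$$
For $|q|\le\delta$ this follows from (13). For $|q|\ge\delta$ it follows from $F(q)\le K_{T_c}(q)+C\varepsilon\le1-2\eta_0+C\varepsilon$.

Now apply $\mathcal Q$ to (14). By Lemma 4(b), $\mathcal Q(\phi_s)\ge4B/(1+4sB)$. So (11) gives
$$K_{T,B}\le1-\gamma t+2bB-4bB+O(\varepsilon^2).$$
Since $K_{T,B}\ge0$, this is the claimed bound on the norm. ∎

## 5. Proof of the theorem

Under (H3), $c_0>0$ by (8) and Lemma 3. We treat three temperature ranges.

**Near $T_c$.** Put $\vartheta=T-T_c+c_0B$. By (8), Proposition 5 says that
$$\|K_{T,B}\|=1-\gamma\vartheta+O(\vartheta^2+B^2),$$
where the lower bound does not need (H3). Fix $\delta_1\in(0,T_c/2)$ so small that the error is at most $\frac\gamma2|\vartheta|+C_2B^2$ when $|T-T_c|\le\delta_1$ and $B$ is small. Both parts of the theorem follow in this range, with any $C>2C_2/\gamma$.

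**High temperatures.** Assume (H3) and let $T\ge T_c+\delta_1$. By (11) and Lemmas 3 and 4(a),
$$\|K_{T,B}\|\le\sigma(T_c+\delta_1)+CB .$$
The right side is less than $1$ for small $B$.

**Low temperatures.** Let $0<T\le T_1:=T_c-\delta_1$. We have $\langle\varphi,S_{T_1}\varphi\rangle>1$, and the set $\{E_p=0\}$ has measure zero. By monotone convergence there is a continuous function $\Theta$, compactly supported in $\{(E,E'):EE'>0\}$, with
$$0\le\Theta\le\Xi_{T_1},\qquad\int|\hat\tau|^2\,\Theta(E_p,E_p)\,dp>1 .$$
Where $EE'>0$, the function $\Xi_T$ is decreasing in $T$. Hence $\Theta\le\Xi_T$ everywhere, for all $T\le T_1$.

Fix a normalized $\psi\in C_c^\infty(\mathbb R^3)$ and put $\psi_B(X)=B^{3/4}\psi(\sqrt BX)$. Let $I_B$ be the isometry $f\mapsto\psi_B\otimes f$ from $L^2(\mathbb R^3)$ into $L^2(\mathbb R^6)$, and let $h_0=p^2-\mu$. Since $\|\Pi\psi_B\|=O(\sqrt B)$ and $\|\Pi^2\psi_B\|=O(B)$, every Schwartz function $f$ satisfies $\|(h_xI_B-I_Bh_0)f\|\to0$ as $B\to0$. Therefore
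$$(h_x\pm i)^{-1}I_B-I_B(h_0\pm i)^{-1}\to0\quad\text{strongly},$$
and the same holds for $h_y$.

This convergence passes to sums, products and uniform limits. By the Stone–Weierstrass theorem, $\Theta(h_x,h_y)I_B-I_B\Theta(h_0,h_0)\to0$ strongly. Testing with $I_B\varphi$ gives
$$\inf_{0<T\le T_1}\|K_{T,B}\|\ \ge\ \langle I_B\tau,\Theta(h_x,h_y)I_B\tau\rangle\ \xrightarrow[B\to0]{}\ \int|\hat\tau|^2\,\Theta(E_p,E_p)\,dp>1 .$$
This completes the proof of the theorem. ∎

## Appendix. Hypothesis (H3) cannot be omitted

**Proposition A.** *There are $\mu>0$, a potential $V$ satisfying (H1) and (H2), and a fixed $T>T_c$, such that $\|K_{T,B}\|>1$ for all small $B$.*

*Proof.* Testing Lemma 1 with $e^{iq\cdot X}\psi_B\otimes f$ gives $\liminf_{B\to0}\|K_{T,B}\|\ge\|K_T(q)\|$. By continuity in $T$, it suffices to arrange that $\|K_{T_c}(q)\|>1$ for some $q$.

We first do this for the high-temperature limit of the problem, which is the form
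$$\mathcal E_q(\alpha)=\int_\Omega\Big(\big|(-\Delta+\tfrac{q^2}4-\mu)\alpha\big|^2+3|q\cdot\nabla\alpha|^2+W|\alpha|^2\Big)\,dr .$$
Here the open set $\Omega$ and the function $W$ are bounded and radial. All infima below are over normalized even functions.

**Step 1: a shell with $\inf\mathcal E_q<\inf\mathcal E_0$ on $H^2\cap H^1_0(\Omega)$.**

Let $N=100$, let $\ell\to\infty$ through even integers, and put
$$R=\ell/N,\qquad x=|r|-R,\qquad\Omega=\{0<x<1\}.$$
The function $|r|^{-1}u(x)Y_{jm}$ is even exactly when $j$ is even. On such functions the Dirichlet Laplacian acts as
$$H_j=-\partial_x^2+j(j+1)(R+x)^{-2}.$$
Let $\lambda_j$ be its lowest eigenvalue, which increases with $j$, and let $u_j>0$ be the normalized eigenfunction. Set
$$\mu=\frac{\lambda_\ell+\lambda_{\ell+2}}2,\qquad d=\frac{\lambda_{\ell+2}-\lambda_\ell}2,\qquad W=d^2(1+4\cos2\pi x).$$
Then $\mu\to N^2+\pi^2$ and $d\sim2N^2/\ell$. For $s_n=\sqrt2\sin n\pi x$, the expectation $\langle s_n,Ws_n\rangle$ equals $-d^2$ if $n=1$ and $d^2$ otherwise.

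We claim that $\inf\mathcal E_0\ge-o(d^2)$. Suppose that $j$ is even, $\|u\|=1$ and
$$\|(H_j-\mu)u\|^2+\langle u,Wu\rangle<0 .$$
Then $\|(H_j-\mu)u\|=O(d)$. So $j=O(\ell)$, and the potential in $H_j$ is constant up to $O(1/\ell)$. If the $n$-th eigenvalue of $H_j$ is the one nearest to $\mu$, it follows that $u=s_n+o(1)$ in $L^2$, up to a phase. Negativity forces $n=1$. Then $\langle u,Wu\rangle=-d^2+o(d^2)$, while $\|(H_j-\mu)u\|\ge|\lambda_j-\mu|\ge d$. This proves the claim.

Now take
$$\alpha=|r|^{-1}\big(\xi_0u_\ell Y_{\ell,\ell}+\xi_2u_{\ell+2}Y_{\ell+2,\ell}\big),\qquad(\xi_0,\xi_2)=\frac{(3\sqrt2,\,1)}{\sqrt{19}} .$$
With $a_j^2=(j^2-\ell^2)/(4j^2-1)$, the standard gradient formula for spherical harmonics reads
$$|r|\,\partial_3\frac{uY_{j,\ell}}{|r|}=a_{j+1}\Big(u'-\frac{j+1}{|r|}u\Big)Y_{j+1,\ell}+a_j\Big(u'+\frac j{|r|}u\Big)Y_{j-1,\ell}.$$
We have $2\ell\,a_{\ell+k}^2\to k$, and $u_\ell,u_{\ell+2}\to s_1$ in $H^1$. Hence
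$$2\ell\,\|\partial_3\alpha\|^2\to N^2\big[(\xi_0-\sqrt2\xi_2)^2+3\xi_2^2\big]+\pi^2\big[(\xi_0+\sqrt2\xi_2)^2+3\xi_2^2\big]=\frac{11N^2+35\pi^2}{19}.$$
For $q=2\sqrt{yd}\,e_3$ this yields
$$\frac{\mathcal E_q(\alpha)}{d^2}\to\xi_0^2(y-1)^2+\xi_2^2(y+1)^2+\frac{3y}{19}\Big(11+\frac{35\pi^2}{N^2}\Big)-1=y^2-\frac y{19}\Big(1-\frac{105\pi^2}{N^2}\Big).$$
This is negative for $y=1/50$. We fix a large $\ell$, and with it $\mu$ and $q$.

**Step 2: the same inequality on $H^2_0$ of a slightly larger shell.**

Let $\nu$ be the minimum of $\int_0^1|v''|^2\big/\int_0^1|v|^2$ subject to $v(0)=v'(0)=0$. Since $v(x)=\int_0^x(x-s)v''(s)\,ds$, the Perron–Frobenius theorem shows that $\nu$ is a simple isolated eigenvalue whose minimizer can be chosen with $v''\ge0$. Normalize it by $v'(1)=1$, and put $v_\epsilon(x)=\epsilon\,v(1+x/\epsilon)$ on $[-\epsilon,0]$.

Enlarge the shell to $\{-\epsilon<x<1+\epsilon\}$, and set $W=-\nu\epsilon^{-4}$ on the two new layers. With $U=j(j+1)(R+x)^{-2}+q^2/4-\mu$, integration by parts gives
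$$\int\big(|{-u''}+Uu|^2+W|u|^2\big)=\mathcal N(u)+\int\big(2U|u'|^2+(U^2-U'')|u|^2\big)+\int_0^1W|u|^2,\tag{15}$$
where
$$\mathcal N(u)=\int|u''|^2-\nu\epsilon^{-4}\int_{\rm layers}|u|^2\ \ge\ \int_0^1|u''|^2 .$$
Identity (15) holds on $H_0^2(-\epsilon,1+\epsilon)$. Without the layers, it also holds on $H^2\cap H^1_0(0,1)$.

For the upper bound, extend each radial factor $u$ of the trial function by $u'(0)v_\epsilon$ on the left, and symmetrically on the right. Add a cubic polynomial of size $O(\epsilon)$ on $[0,1]$ so that the pieces match. The layers contribute $0$ to $\mathcal N$ and $O(\epsilon)$ to all other terms. So the energy converges to $\mathcal E_q(\alpha)$ as $\epsilon\to0$.

For the lower bound take $q=0$. On normalized functions, (15) tends to infinity with $j$, uniformly for small $\epsilon$. We may therefore fix $j$. On the left layer write $u=c\,v_\epsilon+u^\perp$, with $u^\perp\perp v_\epsilon$ in $L^2(-\epsilon,0)$. The spectral gap above $\nu$ gives
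$$\int_{-\epsilon}^0|(u^\perp)''|^2\le C\mathcal N(u),\qquad\text{hence}\qquad|(u^\perp)'|^2\le C\epsilon\,\mathcal N(u).$$
Moreover $c=u'(0)-(u^\perp)'(0)$, and $u'(0)$ is controlled by the $H^2(0,1)$ norm. The right layer is treated in the same way. For $\|u\|=1$ we obtain
$$|u'|^2+\epsilon^{-2}|u|^2\le C\big(\mathcal N(u)+1\big)\quad\text{on the layers}.$$
Also $\int_0^1|u'|^2\le\delta\,\mathcal N(u)+C_\delta$ for every $\delta>0$.

Thus, as $\epsilon\to0$, normalized functions of bounded energy have bounded $\mathcal N$. A subsequence converges weakly in $H^2(0,1)$ to a normalized element of $H^2\cap H^1_0(0,1)$. By (15), the energy of the limit is at most the lower limit of the energies. Hence $\inf\mathcal E_q<\inf\mathcal E_0$ on $H_0^2$ for small $\epsilon$, which we now fix.

**Step 3: a simple ground state.**

Add a constant to $W$ so that $\inf\mathcal E_q<0<\inf\mathcal E_0$ on the shell. Then add to $\Omega$ a small ball centred at $0$. The forms on the ball and on the shell decouple.

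The first eigenvalue of $\Delta^2$ on $H_0^2$ of a ball is simple [GGS, §3.1]. By scaling and perturbation, the same holds for $(-\Delta-\mu)^2$ on a sufficiently small ball, and the eigenfunction is then radial. Choose $W$ constant on the ball so that this eigenvalue is shifted to $0$.

On the even functions in $H_0^2(\Omega)$, the form $\mathcal E_0$ now has the simple lowest eigenvalue $0$. Also $\mathcal E_q(\alpha)<0$ for some normalized even $\alpha\in C_c^\infty(\Omega)$. Fix $\eta_1>0$ smaller than both $-\mathcal E_q(\alpha)$ and the second even eigenvalue of $\mathcal E_0$.

**Step 4: finite temperature.**

For $|\eta|\le\eta_1$ and large $T$, the potential
$$V=\Big(2T-\frac{W+\eta}{6T}\Big)\mathbf 1_\Omega$$
satisfies (H1). We have
$$6T\big(\chi_T(E_p)^{-1}-V\big)=\Phi_T(E_p)+(W+\eta)\mathbf 1_\Omega+12T^2\,\mathbf 1_{\Omega^c},\tag{16}$$
where
$$\Phi_T(E)=6T\big(\chi_T(E)^{-1}-2T\big)=\sum_{n\ge1}\frac{6E^2}{\pi^2n^2+E^2/4T^2}\ \uparrow\ E^2\qquad(T\to\infty).$$

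For fixed $\eta$, the first two even min–max values of (16) converge to those of $\mathcal E_0+\eta$. The upper bound follows by testing with $H^2_0(\Omega)$. For the lower bound, a normalized sequence of bounded energy is bounded in $H^{1/2}$, and its mass outside $\Omega$ tends to $0$. It is therefore precompact in $L^2$. By Fatou's lemma in Fourier space, each limit lies in $H_0^2(\Omega)$ and has energy at most the lower limit. We apply this to orthonormal bases of almost optimal subspaces and to their linear combinations.

So for large $T$ the first min–max value is negative at $\eta=-\eta_1$ and positive at $\eta=\eta_1$. By monotonicity in $\eta$, the second is positive on the whole interval. Choose $\eta$ so that the first equals $0$. By the Birman–Schwinger principle, (H2) then holds with $T_c=T$.

Finally, (7) gives
$$6T\big(\Xi_T(E_+,E_-)^{-1}-2T\big)\to\bar E^2+3(p\cdot q)^2\qquad(T\to\infty).$$
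The left side is bounded by a polynomial in $p$, uniformly for $T\ge1$, because $|p\cdot q|\le|\bar E|+\mu$. Therefore
$$6T\,\big\langle\alpha,\big(\Xi_T(E_+,E_-)^{-1}-V\big)\alpha\big\rangle=\mathcal E_q(\alpha)+\eta+o(1)<0$$
for large $T$. By the Birman–Schwinger principle again, $\|K_{T_c}(q)\|>1$. ∎
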